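\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal surgeries at distance five]{A short proof of the classification of hyperbolic knots with toroidal surgeries at distance five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito determined the hyperbolic knots in the $3$-sphere that have two toroidal surgeries at distance $5$.
We give a short proof of his theorem. One count of faces replaces the case analysis of intersection graphs, and one homology calculation replaces the Kirby calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E(K)$. We write $K(r)=E(K)\cup V_r$ for the result of surgery along a slope $r\in\mathbb{Q}\cup\{1/0\}$, where $V_r$ is the attached solid torus. The slope is \textit{toroidal} if $K(r)$ contains an essential torus. The \textit{distance} $\Delta$ of two slopes is their minimal intersection number.

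Gordon \cite{G} showed that two toroidal slopes of a hyperbolic knot lie within distance $5$, unless the knot is the figure eight knot. The bound is attained in a family constructed by Eudave-Mu\~{n}oz: for each integer $n\ne1$, his knot $k(2,-1,n,0)$ is hyperbolic, and $25n-16$ and $25n-37/2$ are toroidal slopes for it \cite{EM,EM2}. Teragaito \cite{T3} proved that there are no other examples. Our aim is a simpler proof of this fact.

\begin{theorem}[Teragaito]\label{thm:main}
Suppose that a hyperbolic knot $K\subset S^3$ has toroidal slopes $\alpha$ and $\beta$ with $\Delta(\alpha,\beta)=5$. Then, up to mirror image, $K=k(2,-1,n,0)$ for an integer $n\ne1$, and $\{\alpha,\beta\}=\{25n-16,\,25n-37/2\}$.
\end{theorem}

We know of two earlier proofs. Both study the intersection graphs of two punctured tori $S$ and $T$ in $E(K)$. In \cite{T3}, $T$ has two punctures. Bounds coming from Scharlemann cycles show that $S$ also has two, the possible pairs of graphs are then examined in turn, and the knot is found by Kirby calculus on a five-component link modeled on \cite{GL3}. The theorem also follows from Gordon and Wu's classification of all toroidal fillings at distance $4$ or $5$ \cite[Theorem 24.4]{GW2}.

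We start from the same two surfaces, but we neither bound the number of punctures of $S$ nor determine the graphs. The faces of $S$ are orbits of two explicit piecewise translations of a circle of length $5$. Counting them produces three disks, and these determine $E(K)$ up to one Dehn filling. Homology shows that the filling is in turn determined by $\beta$, so the known examples are the only ones. The earlier results that we use are the existence of those examples, Theorem \ref{thm:known} and Lemma \ref{lem:parallel}. All are also inputs to \cite{T3}. We do not use the classification of half-integral toroidal surgeries in \cite{GL3}.

Several ideas are borrowed. The graphs, the normal form for a two-vertex graph, and the construction of Klein bottles from bigons are standard \cite{G,GL,GW}. Our coordinates refine the jumping number and the equidistance relation of \cite{GW,GW2}, and tracing curves by isometries of intervals is familiar from \cite{AHT}. That a few faces determine the manifold up to filling is the principle behind \cite{GL3} and \cite[Section 5]{T3}. The latter also uses two bigons and a triangle, though with a different choice of bigons.

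Section \ref{sec:prelim} sets up the coordinates. Section \ref{sec:no} shows that some bigon is bounded by loops, and Section \ref{sec:yes} finds the other two disks. The knot is identified in Section \ref{sec:knot}.

\section{Preliminaries}\label{sec:prelim}

\begin{theorem}\label{thm:known}
Let $K$ be a hyperbolic knot in $S^3$.
\begin{itemize}
\item[(1)] Every toroidal slope is integral or half-integral. If $r$ is a half-integral toroidal slope, then some essential torus in $K(r)$ meets $V_r$ in exactly two meridian disks \cite{GL,GL2}.
\item[(2)] Two integral toroidal slopes have distance at most $4$, unless $K$ is the figure eight knot, whose toroidal slopes are $0$ and $\pm4$ \cite{T}.
\item[(3)] If $K(0)$ contains a non-separating torus, then $K$ has genus one \cite[Corollary 8.3]{Ga}. If $K$ has genus one, then it has no half-integral toroidal slope \cite{T2}.
\end{itemize}
\end{theorem}

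Let $K,\alpha,\beta$ be as in Theorem \ref{thm:main}. Two half-integral slopes have even distance, so we may assume that $\alpha$ is integral and $\beta$ is half-integral. Then $H_1(K(\beta))$ has odd order. Thus $K(\beta)$ is a $\mathbb{Z}_2$-homology sphere, and it contains no Klein bottle.

Take an essential torus $\widehat T\subset K(\beta)$ meeting $V_\beta$ in two meridian disks $v_1,v_2$. It cuts $K(\beta)$ into two pieces $\widehat X_1,\widehat X_2$. Put $X_i=\widehat X_i\cap E(K)$, and let $H_i$ be the annulus $X_i\cap\partial E(K)$. Take an essential torus $\widehat S\subset K(\alpha)$ meeting $V_\alpha$ in the least possible number $s>0$ of meridian disks. A non-separating torus would force $\alpha=0$, so $\widehat S$ is separating by Theorem \ref{thm:known}(3).

The surfaces $S=\widehat S\cap E(K)$ and $T=\widehat T\cap E(K)$ are incompressible and boundary-incompressible. Isotope them so that their boundaries meet minimally and every component of $S\cap T$ is essential in both. The $5s$ arcs of $S\cap T$ are the edges of graphs $G_S\subset\widehat S$ and $G_T\subset\widehat T$, whose vertices are the meridian disks. A \textit{family} is a maximal set of parallel edges of $G_T$. The word \textit{loop} will always refer to $G_T$.

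\begin{lemma}\label{lem:parallel}
No two edges are parallel in both $G_S$ and $G_T$. A family joining $v_1$ to $v_2$ has at most $s$ edges.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma 2.1]{G}. By \cite[Lemma 2.3]{GW}, in the form given in \cite[Lemma 2.3(1)]{GW2}, a family of more than $s$ edges joining vertices of opposite signs forces all vertices of $G_S$ to have the same sign. This cannot happen, since $\widehat S$ separates.
\end{proof}

\subsection{Coordinates}

Both vertices of $G_T$ have valence $5s$, so they carry the same number of loops. This number is positive. Otherwise Euler's formula would allow only four families, and hence only $4s$ edges. Each loop is essential on $\widehat T$, since a loop bounding a disk around the other vertex would make the loops there trivial. So the loops form one family at each vertex. They cut $\widehat T$ into two annuli, each containing at most two further families (compare \cite[Lemma 5.2]{G}).

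We may therefore take $\widehat T=\mathbb{R}^2/\mathbb{Z}^2$, with $v_1$ at $(0,0)$, $v_2$ at $(\frac12,\frac12)$, and horizontal loops. The other families $A,B,C,D$, some of which may be empty, run from $v_1$ along the vectors
\[
(\tfrac12,\tfrac12),\quad(-\tfrac12,\tfrac12),\quad(-\tfrac12,-\tfrac12),\quad(\tfrac12,-\tfrac12).
\]
Let them have $sa,sb,sc,sd$ edges, and let each vertex have $s\ell$ loops. Then
\[
2\ell+a+b+c+d=5,\qquad 0\le a,b,c,d\le1,\qquad \ell>0 .
\]
Counterclockwise around either vertex, the ends of the families come in the order $L^-,A,B,L^+,C,D$. Here $L^+$ and $L^-$ are the two ends of the loop family, and $L^+$ is the western end at $v_1$ and the eastern end at $v_2$.

Let $\mu$ be the meridian of $K$, and orient the slopes so that $\beta=5\mu-2\alpha$. Put $\tau=\alpha-2\mu$, so that $\beta,\tau$ is a basis of $H_1(\partial E(K))$. Identify $\partial E(K)$ with the quotient of $\mathbb{R}^2$ by the lattice in which
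\begin{equation}\label{eq:lattice}
\mu=(1,2),\qquad\alpha=(0,5),\qquad\beta=(5,0),\qquad\tau=(-2,1).
\end{equation}
Place $\partial v_1$ and $\partial v_2$ at heights $0$ and $\frac12$, and make the components of $\partial S$ vertical and equally spaced. The edges then end at points spaced $1/s$ apart on two circles of length $5$.

Thicken each edge to a band of width $1/s$ and merge parallel bands. Each family becomes a band foliated by arcs, which we call \textit{leaves}. The ends of the bands are open intervals, again denoted by $L^\pm,A,B,C,D$, whose closures tile each $\partial v_j$. Parametrize $\partial v_j$ counterclockwise by $\mathbb{R}/5\mathbb{Z}$, with $0$ in the middle of the gap between $L^-$ and $L^+$ that is filled by $A$ and $B$. On both circles $L^-=-L^+$, and the other intervals have lengths $a,b,c,d$ and midpoints
\[
m_A=-\frac b2,\qquad m_B=\frac a2,\qquad m_C=\frac{5-d}2,\qquad m_D=\frac{5+c}2 .
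\]
A leaf starting at $x\in L^\pm$ ends at $-x$ on the same circle. A leaf starting at $x\in P$, where $P\in\{A,B,C,D\}$, ends at $2m_P-x$ on the other circle.

A \textit{corner} is a vertical arc spanning $H_1$ or $H_2$. Since $\partial v_1$ and $\partial v_2$ are oppositely oriented on $\partial E(K)$, the corners in $H_i$ join $x$ on one circle to $\kappa_i-x$ on the other, for a constant $\kappa_i\in\mathbb{R}/5\mathbb{Z}$. By \eqref{eq:lattice}, the points $(x,1)$ and $(x+2,0)$ are identified, so
\begin{equation}\label{eq:jump}
\kappa_1-\kappa_2=\pm2 .
\end{equation}
Following a leaf and then a corner in $H_i$ takes $x$ to
\begin{equation}\label{eq:phi}
\varphi_i(x)=x+\kappa_i+\sigma(x),
\end{equation}
where $\sigma$ has the values $0,\,b,\,-a,\,d,\,-c$ on $L^\pm,A,B,C,D$, respectively.

Apart from exchanging $X_1$ and $X_2$, we have two ways of relabeling.
\begin{itemize}
\item[(I)] Reversing the orientation of $T$ exchanges $A$ with $B$ and $C$ with $D$, and changes the signs of $\kappa_1,\kappa_2$.
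\item[(II)] Moving both origins by $5/2$ exchanges $A$ with $C$ and $B$ with $D$, and preserves $\kappa_1,\kappa_2$.
\end{itemize}

\subsection{Faces}

A \textit{face} is a component of $S$ cut along $S\cap T$. It lies in $X_1$ or $X_2$. The faces in each $X_i$ use every edge exactly once and have $5s$ corners in all. Their Euler characteristics, over both sides, add up to $\chi(S)+5s=4s$. Hence, if $X_i$ contains $sF_i$ disk faces, then
\begin{equation}\label{eq:euler}
F_1+F_2\ge4 .
\end{equation}

A disk face in $X_i$ has $k\ge2$ corners. It is a \textit{bigon} if $k=2$ and a \textit{triangle} if $k=3$. Going around its boundary, we enter its edges at points $x_1,\dots,x_k$ that are cyclically permuted by $\varphi_i$. Therefore
\begin{equation}\label{eq:close}
k\kappa_i+\sigma(x_1)+\dots+\sigma(x_k)\equiv0\pmod5 .
\end{equation}
The number of loops among its edges is even, since corners and the other edges all pass from one vertex to the other. A bigon whose edges are loops is a \textit{loop bigon}.

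\begin{lemma}\label{lem:bigon}
For $i=1,2$ the following hold.
\begin{itemize}
\item[(1)] If $X_i$ contains a loop bigon, then $\kappa_i=0$.
\item[(2)] Any other bigon in $X_i$ has its edges in two distinct families $P,Q\in\{A,B,C,D\}$, and $\kappa_i=m_P+m_Q$.
\item[(3)] The pair $\{P,Q\}$ is the same for all such bigons in $X_i$.
\item[(4)] If $X_i$ contains no loop bigon, then it contains at most $s$ bigons, and $F_i\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Join the two corners of a bigon by a band across the $1$-handle $V_\beta\cap\widehat X_i$. The result is a surface with boundary on $\widehat T$. It is an annulus for a loop bigon and a M\"obius band otherwise.

(1) By \eqref{eq:close}, $\kappa_i=0$ or $5/2$. In the second case, the boundary of the bigon enters one loop at $L^+$ and the other at $L^-$, so it runs along both in the same direction on $\widehat T$. The annulus and an annulus in $\widehat T$ then form a Klein bottle, a contradiction.

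(2) Lemma \ref{lem:parallel} gives $P\ne Q$. If one corner joins $x\in P$ to $y\in Q$, then the other joins $2m_P-x$ to $2m_Q-y$. Both sums equal $\kappa_i$, so $m_P+m_Q-\kappa_i$ is $0$ or $5/2$. It also equals $(m_P-x)+(m_Q-y)$, which has absolute value less than $1$.

(3) Suppose that two pairs occur. By (2), the reflection $x\mapsto\kappa_i-x$ exchanges the midpoints in each pair. So the pairs are disjoint and do not link on the circle. The two M\"obius bands can then be made disjoint, and with an annulus in $\widehat T$ they form a Klein bottle.

(4) There are at most $s$ bigons by (3) and Lemma \ref{lem:parallel}. Counting corners gives $3sF_i-s\le5s$.
\end{proof}

Say that a pair $\{P,Q\}\subset\{A,B,C,D\}$ is \textit{killed} in $X_i$ if some collection of disk faces in $X_i$ has, in total, no loops, an odd number of edges in each of $P$ and $Q$, and an even number in each of the other two families.

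\begin{lemma}\label{lem:mod2}
If a pair is killed in $X_1$, then the complementary pair is not killed in $X_2$.
\end{lemma}

\begin{proof}
An edge of $P$ and an edge of $Q$ form a cycle on $\widehat T$. From the four vectors above, its class in $H_1(\widehat T;\mathbb{Z}_2)$ is non-zero and equals the class of the complementary pair. If $\{P,Q\}$ is killed in $X_i$, then the collection has an even number of corners. After $V_\beta$ is shrunk to its core, these cancel modulo $2$, so the class vanishes in $H_1(\widehat X_i;\mathbb{Z}_2)$. But $H_2(K(\beta);\mathbb{Z}_2)=0$, so by the Mayer--Vietoris sequence no non-zero class vanishes on both sides.
\end{proof}

\section{The case that there is no loop bigon}\label{sec:no}

\begin{lemma}\label{lem:loop}
Some face is a loop bigon.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:euler} and Lemma \ref{lem:bigon}(4), $F_1=F_2=2$. Equality in the count of corners means that each $X_i$ contains exactly $s$ bigons, and that every corner belongs to a disk face.

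The bigons in each $X_i$ thus use a pair of families with $s$ edges each. The two pairs are different because $\kappa_1\ne\kappa_2$, and they are not complementary by Lemma \ref{lem:mod2}. So they have one family in common. By (I) and (II), we may assume that their union is $\{A,B,C\}$. Then $a=b=1$, $m_A=-\frac12$ and $m_B=\frac12$.

By \eqref{eq:jump} and Lemma \ref{lem:bigon}(2), the midpoints of the two families that are not shared differ by $\pm2$. Hence the shared family is not $C$. So one of the pairs is $\{A,B\}$, and $\kappa_i=m_A+m_B=0$ on that side. Now $\varphi_i$ is the identity on $L^\pm$, so each loop lies on a boundary component, with two corners, of a face in $X_i$. This face is a disk, and hence a loop bigon, a contradiction.
\end{proof}

\section{The case that there is a loop bigon}\label{sec:yes}

We may assume that $X_2$ contains a loop bigon. By Lemma \ref{lem:bigon}(1), \eqref{eq:jump} and (I), we can take
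\[
\kappa_2=0,\qquad\kappa_1=2 .
\]
In particular, $X_1$ contains no loop bigon. If exactly one of $A,B$ is non-empty, we call it $A$, and if exactly one of $C,D$ is non-empty, we call it $C$. This amounts to a Dehn twist of $\widehat T$ and changes none of our formulas. Put
\[
\varepsilon=|a-b|+|c-d| .
\]

The map $\varphi_2(x)=x+\sigma(x)$ is the identity on $L^\pm$. It exchanges the positions of the adjacent intervals $A$ and $B$, and likewise those of $C$ and $D$. A fixed point in one of these four intervals would give a boundary component with only one corner. So a disk face in $X_2$ is a loop bigon, or uses exactly the families $A$ and $B$, or uses exactly $C$ and $D$. Hence
\begin{equation}\label{eq:side2}
F_2\le\ell+\min(a,b)+\min(c,d)=\frac{5-\varepsilon}2 .
\end{equation}
Let $X_1$ contain $sp$ bigons and $st$ triangles. Counting corners gives $4F_1\le5+2p+t$. Together with \eqref{eq:euler} and \eqref{eq:side2}, this yields
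\begin{equation}\label{eq:key}
2p+t\ge1+2\varepsilon .
\end{equation}
Equality in \eqref{eq:key} forces equality in \eqref{eq:side2}.

\begin{lemma}\label{lem:small}
The small faces in $X_1$ are as follows.
\begin{itemize}
\item[(1)] Every bigon has its edges in $A$ and $C$. If $p>0$, then $p\le\min(a,c)$ and $|a+c-1|\le\varepsilon$.
\item[(2)] Every triangle has two loops. Its third edge lies in $B$, and then $a=1$, or in $D$, and then $c=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|\sigma|\le1$. By our naming convention, $\sigma<0$ at every point of $B\cup D$.

(1) By \eqref{eq:close}, the two values of $\sigma$ add up to $1$, so neither is negative. Hence the families are $A$ and $C$, and $b+d=1$. It follows that $\varepsilon\ge|a-b+c-d|=|a+c-1|$.

(2) By \eqref{eq:close}, the three values of $\sigma$ add up to $-1$. This gives the conclusion if there are two loops, so suppose that there is none. The map $\varphi_1$ moves every point forward by an amount in $[1,3]$, and so takes each of $A,B,C,D$ off itself. Thus the three edges lie in distinct families. By (II), we may assume that two of these are $A$ and $B$, so that $b>0$.

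If the third is $C$, then the sum is $b-a+d>-1$, a contradiction. If the third is $D$, then $b-a-c=-1$, so $1<a+c\le2$. Some corner joins a point $x\in B$ to a point $y\in D$, and then $x+y\equiv2\pmod5$. But $x+y$ differs by less than $1$ from $m_B+m_D=(5+a+c)/2\in(3,\frac72]$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangle}
$X_1$ contains a triangle.
\end{lemma}

\begin{proof}
If $t=0$, then $p>0$ by \eqref{eq:key}, and Lemma \ref{lem:small}(1) gives
\[
1+2\varepsilon\le2p\le a+c\le1+\varepsilon .
\]
So $a=b>0$, $c=d>0$, and equality holds in \eqref{eq:key} and \eqref{eq:side2}. Then $X_2$ contains bigons for both pairs $\{A,B\}$ and $\{C,D\}$, contrary to Lemma \ref{lem:bigon}(3).
\end{proof}

By (II), we may assume that some triangle in $X_1$ has an edge in $B$. Then $a=1$.

\begin{lemma}\label{lem:final}
We have $b=1$ and $\ell\ge1$, and $X_2$ contains a bigon with edges in $A$ and $B$.
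\end{lemma}

\begin{proof}
Since $a=1$, Lemma \ref{lem:small}(1) gives $p\le\varepsilon$. Hence $t\ge1$ by \eqref{eq:key}. Each triangle in $X_1$ uses two loops, so $\ell\ge t\ge1$. If none of these triangles has an edge in $D$, then $b\ge t$, and so $b=1$.

Suppose that one of them has an edge in $D$. Then $c=1$ and $b,d>0$. From
\[
1\le t\le b+d,\qquad 1\le\ell=(3-b-d)/2
\]
we get $b+d=t=\varepsilon=1$. As $p\le\varepsilon$, it follows that $p=1$ and that equality holds in \eqref{eq:key} and \eqref{eq:side2}. So $X_2$ contains a disk face with exactly one edge in $B$ and, say, $j$ edges in $A$. Its orbit stays in $A\cup B$ and closes up, so $jb=a=1$. Similarly, there is a disk face with one edge in $D$ and $j'$ edges in $C$, where $j'd=1$. Since $b+d=1$, we have $j=j'=2$. These two faces kill $\{B,D\}$ in $X_2$, while a bigon kills $\{A,C\}$ in $X_1$. This contradicts Lemma \ref{lem:mod2}.

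Thus $a=b=1$, and $\varphi_2$ maps $A$ onto $B$ and $B$ onto $A$. Any disk face in $X_2$ using these families is therefore a bigon. If there were none, then $F_2\le\ell+(c+d)/2=3/2$. As $F_1\le2$ by Lemma \ref{lem:bigon}(4), this would contradict \eqref{eq:euler}.
\end{proof}

\section{Determining the knot}\label{sec:knot}

We now have $A=(-1,0)$, $B=(0,1)$, $L^+\supset(1,2)$ and $L^-\supset(-2,-1)$. Start at a point $x\in\partial v_1$, and follow leaves and corners alternately. By \eqref{eq:phi}, this gives three one-parameter families of simple closed curves:
\begin{itemize}
\item on $\partial X_2$, for $x\in L^+$, a curve through two loops;
\item on $\partial X_2$, for $x\in A$, a curve through $A$ and $B$;
\item on $\partial X_1$, for $x\in B$, the curve $x\mapsto x+1\mapsto x-2\mapsto x$ through $B$ and two loops.
\end{itemize}
The curves in each family are isotopic. One of them bounds a disk face, by Lemmas \ref{lem:loop}, \ref{lem:final} and \ref{lem:triangle}, respectively. Hence the members $\rho$, $\delta$, $\theta$ given by $x=\frac32$, $-\frac12$, $\frac12$ bound disks in $X_2$, $X_2$, $X_1$. We take the first two disks to be disjoint.

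These three curves use only four leaves. Two of them, $e_A$ and $e_B$, run from $\partial v_1$ to $\partial v_2$, with both ends at $-\frac12$ and at $\frac12$, respectively. The other two, $e_1$ and $e_2$, run from $\frac32$ to $-\frac32$ on $\partial v_1$ and on $\partial v_2$. The four leaves cut $T$ into two triangles and an annulus. Let $\gamma$ be the core of this annulus, and let $T_0$ be $T$ minus an open annular neighborhood of $\gamma$. Since $T$ is incompressible, $\gamma$ is non-trivial in $\pi_1(E(K))$.

The curve $\rho$ cuts $\partial X_2$ into two once-punctured tori, one containing $\delta$ and the other $\gamma$. The curves $\delta$ and $\theta$ are non-separating, since they cross the cores of $H_2$ and $H_1$ algebraically twice and once, up to sign. So the disk bounded by $\rho$ cuts $X_2$ into a solid torus $U_0$ with meridian $\delta$ and a piece $U_2$ bounded by a torus. The disk bounded by $\theta$ cuts $X_1$ into a piece $U_1$ bounded by a torus. The curve $\gamma$ is essential on both $\partial U_1$ and $\partial U_2$.

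Let $Z$ be the union of $\partial E(K)$, $T_0$ and the three disks. The complement of a regular neighborhood of $Z$ consists of a ball in $U_0$ and a manifold $U$, which is $U_1$ and $U_2$ glued along an annulus with core $\gamma$. Thus $\partial U$ is a torus. Put $W=E(K)-\mathrm{Int}\,U$.

\begin{lemma}\label{lem:W}
The manifold $W$, together with the classes $\mu,\tau$ on $\partial E(K)$, is independent of $K$ up to homeomorphism. Moreover,
\[
H_1(W)=\langle\,\mu,\tau,e_B\mid5e_B=\mu-3\tau\,\rangle,\qquad 5\gamma=3\mu-4\tau .
\]
\end{lemma}

\begin{proof}
Recall that $\kappa_2=0$ and $\kappa_1=2$. After changing the identification \eqref{eq:lattice} by a translation and possibly by $-1$, the point $x$ of $\partial v_1$ is $(x,0)$, the point $x$ of $\partial v_2$ is $(-x,\frac12)$, and $H_2$ lies between heights $0$ and $\frac12$. This specifies how $T$, with its four leaves, is attached to $\partial E(K)$. It therefore specifies a neighborhood of $\partial E(K)\cup T_0$ and the curves $\rho,\delta,\theta$ on its boundary. Since $W$ is obtained by attaching $2$-handles along these curves and capping off a sphere, it does not depend on $K$.

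We have $H_1(W)=H_1(Z)$. The rectangle $[-\frac32,\frac32]\times[0,\frac12]\subset H_2$ contains the ends of the four leaves, and we use it as a base point. Then $H_1(Z)$ is generated by $\beta,\tau,e_A,e_B,e_1,e_2$. The two triangles in $T$ and the curves $\delta$ and $\rho$ give
\[
e_1=e_B-e_A,\qquad e_2=e_A-e_B,\qquad e_A+e_B=0,\qquad e_1+e_2=0 .
\]
So $e_A=-e_B$ and $e_1=-e_2=2e_B$. The curve $\theta$ runs along $e_B$, $e_1$ and $-e_2$. The corners following these leaves are
\begin{align*}
(-\tfrac12,\tfrac12)&\to(-\tfrac12,1)=(\tfrac32,0)+\tau,\\
(-\tfrac32,0)&\to(-\tfrac32,-\tfrac12)=(\tfrac32,\tfrac12)-\beta-\tau,\\
(-\tfrac32,\tfrac12)&\to(-\tfrac32,1)=(\tfrac12,0)+\tau .
\end{align*}
Hence the last relation is $5e_B+\tau-\beta=0$. Finally, $\gamma$ is isotopic to the curve that runs along $\partial v_1$ from $\frac32$ to $\frac72$ and returns along $-e_1$. Thus $\gamma=\beta-2e_B$. Substituting $\beta=\mu-2\tau$ gives both formulas.
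\end{proof}

\begin{lemma}\label{lem:U}
$U$ is a solid torus, and the winding number $w$ of $\gamma$ in $U$ is not $\pm1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:W}, $H_1(\partial E(K))$ has index $5$ in $H_1(W)$, so $\partial U$ is not boundary-parallel. As $K$ is hyperbolic, $\partial U$ is compressible. It contains a curve parallel to $\gamma$, so it does not lie in a ball in $E(K)$. Hence $U$ is a solid torus.

If $w=\pm1$, then $U_2$ is a solid torus with longitude $\gamma$. Join the two corners of the disk bounded by $\rho$ by a band across $V_\beta\cap\widehat X_2$. This gives an annulus with core isotopic to $\gamma$, which cuts $\widehat X_2$ into copies of $U_0$ and $U_2$. So $\widehat X_2\cong U_0$ is a solid torus, although $\widehat T$ is incompressible.
\end{proof}

\begin{lemma}\label{lem:rigid}
There is an integer $n\ne1$ such that
\[
(\alpha,\beta)=\pm(25n-16,\ 25n-37/2).
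\]
The integer $n$ determines $(S^3,K,\alpha,\beta)$ up to homeomorphism.
\end{lemma}

\begin{proof}
Let $J$ be the core of $U$, so that $W$ is the exterior of the link $K\cup J$. The index of $H_1(\partial E(K))$ in $H_1(W)$ is the absolute value of the linking number, so we can orient $J$ to make this number $5$. Let $h\colon H_1(W)\to H_1(E(K))=\mathbb{Z}$ be induced by inclusion, with $h(\mu)=1$. Then $h(\gamma)=5w$, and Lemma \ref{lem:W} gives
\[
25w=3-4h(\tau).
\]
Hence $h(\tau)=25n-18$ and $w=3-4n$ for some integer $n$. By Lemma \ref{lem:U}, $n\ne1$. Since $\Delta(\mu,\tau)=1$, we have $\tau=(25n-18)\mu\pm\lambda$, where $\lambda$ is the preferred longitude. The slopes $\alpha=\tau+2\mu$ and $\beta=\mu-2\tau$ are therefore as stated.

By the presentation of $H_1(W)$, the integer $n$ determines $h$. The meridian of $U$ generates the kernel of $h$, and $H_1(\partial U)\to H_1(W)$ is injective because the linking number is non-zero. So $n$ determines the slope along which $U$ is attached to the fixed manifold $W$. It thus determines $E(K)$ together with $\mu$, $\alpha$ and $\beta$.
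\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ne1$ be given by Lemma \ref{lem:rigid}, and put $K'=k(2,-1,n,0)$. By \cite{EM,EM2}, $K'$ is hyperbolic and has the toroidal slopes $25n-16$ and $25n-37/2$. So Lemma \ref{lem:rigid} applies to $K'$ as well, and gives an integer $n'$ with
\[
25n-37/2=\pm(25n'-37/2).
\]
The minus sign would mean $25(n+n')=37$, so $n'=n$. Hence a homeomorphism of $S^3$ carries $K$ to $K'$, and carries $\alpha$ and $\beta$ to $25n-16$ and $25n-37/2$.
\end{proof}

\end{document}
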